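# Pathways of activated escape under arbitrary modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an overdamped system moves in noise-activated escape when the force has an arbitrary smooth time dependence. The distribution of trajectories that reach a given point behind the basin boundary at a given time is a continuous mixture of Gaussian tubes with explicit weights. We prove that the error in total variation is at most of order $(DT)^{1/2}$, where $D$ is the noise intensity and $T$ is the observation time. The bound is uniform in the modulation. It holds whether or not the most probable escape path is unique or nondegenerate. For periodic modulation, the result covers the whole crossover from unmodulated to strongly synchronized escape. For modulation with $m$ strongly incommensurate frequencies and a nondegenerate optimal phase, a single tube survives. A system detected at a typical instant has then spent a time of order $D^{-(m-1)/(m+1)}$ at the basin boundary.

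## I. INTRODUCTION

Time-dependent fields are used to control noise-activated switching in Josephson junctions, nanomechanical resonators, and biochemical networks. Such control relies on knowing when and along which paths the system leaves its metastable state. This information is contained in the prehistory probability distribution (PPD) $p_h(q,t|q_f,t_f)$ [1]. It is the density of the position $q$ at time $t$ for a system that started in the metastable state and was later detected at $(q_f,t_f)$.

For $q_f$ behind the basin boundary, the PPD is known in two opposite cases. Without modulation, Hales *et al.* [2] found a broad asymmetric peak of the form $xe^{-x}$, where $x$ depends exponentially on time. For periodic modulation that strongly synchronizes escape, Ryvkine and Dykman [3] found narrow Gaussian peaks with weights $x_ne^{-x_n}$. The peaks lie on the periodically repeated most probable escape paths (MPEPs). Their formula assumes one nondegenerate MPEP per period, a detector in the harmonic region near the boundary, and a large distortion parameter $\theta$ (defined in Sec. VII). Both results were obtained by asymptotic matching, without error estimates.

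Much is also known about escape rates under periodic modulation [4,5]. Gumbel laws have been proved for the exit location [6] and for the duration of reactive paths [7]. For the paths themselves, there are limit theorems around a unique optimal path [8], a theory of the best Gaussian approximation in stationary systems [9], and approximations by mixtures over isolated optimal paths [10]. For ramps and pulses, optimal paths and activation energies have been found [11,12]. They can bifurcate and become degenerate as a pulse is varied [12].

In this paper we obtain the distribution of entire escape trajectories for any smooth modulation that preserves the metastable state. We make no assumption about the MPEP. The difficulty is that the moment of the activating fluctuation can be a soft degree of freedom, so that a Gaussian expansion about the MPEP fails. We avoid it by fixing one point $(y,s)$ on the trajectory inside the basin. Whenever this point has appreciable probability, the remaining fluctuations turn out to be stiff and Gaussian. The point is then integrated out.

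The resulting picture has three ingredients. Passing through $(y,s)$ on the way to the boundary costs an action $B(y,s)$. An early passage must be followed by a long wait at the unstable state, which gives a small factor $x$. A late passage requires extra forcing to reach the detector in time, which gives a factor $e^{-x}$. The PPD is thus proportional to $xe^{-x}e^{-B/D}$. The results of Refs. [2,3] correspond to a flat $B$ and to a $B$ with deep quadratic minima. For quasiperiodic modulation, $B$ comes close to its minimum only rarely, and the competition with the factor $x$ produces a waiting time that grows as a power of $1/D$.

Several of our tools are borrowed. The splicing of minimizers and the function $B$, an analog of the Peierls barrier, come from Aubry–Mather theory [13]. Integration over a marked point is a version of the collective-coordinate method [14]. Logarithmic Sobolev inequalities have been used to control Laplace approximations in statistics [15].

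Section II describes the model and the pinned optimal paths. Section III gives estimates for path distributions over long times. The central result, Theorem 1, is derived in Sec. IV. In Sec. V we find the explicit PPD inside the basin and apply it to periodic modulation. Section VI treats quasiperiodic modulation. Section VII gives closed expressions for a model system, and Sec. VIII contains conclusions.

## II. ESCAPE OF A MODULATED SYSTEM

We consider the Langevin equation with white Gaussian noise,

$$\dot q=K(q,t)+f(t),\qquad \langle f(t)f(u)\rangle=2D\,\delta(t-u).\tag{1}$$

Primes on $K$ and on the function $V$ defined below denote $q$-derivatives. Let $\Phi_{t,u}(y)$ be the position at time $t$ on the noise-free trajectory that passes through $(y,u)$. We make three assumptions.

(i) $K$ and its partial derivatives through fourth order are continuous and bounded. For $|q|$ above some constant, $K\ge k_0>0$. A force that grows at infinity is understood to be cut off far from the well.

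(ii) There are bounded noise-free trajectories $q_a(t)$ and $q_b(t)$, the attractor and the basin boundary, with $q_b-q_a\ge\Delta q>0$. There is $\lambda>0$ such that, for all $a,L>0$ and $t\ge u$,

$$\begin{aligned}\partial_y\Phi_{t,u}(y)&\le C_{a,L}\,e^{-\lambda(t-u)}, && -L\le y\le q_b(u)-a,\\ \partial_y\Phi_{u,t}(y)&\le C_{a,L}\,e^{-\lambda(t-u)}, && q_a(t)+a\le y\le L.\end{aligned}\tag{2}$$

Thus $q_a$ attracts forward in time and $q_b$ attracts backward in time. For periodic $K$, this holds if they are the only periodic states and are exponentially stable and unstable, respectively.

(iii) The system starts at $q_a(t_{\rm in})$. The distance $q_f-q_b(t_f)$ lies between two positive constants. The observation time $T=t_f-t_{\rm in}\ge1$ satisfies

$$\varepsilon\equiv(DT)^{1/2}\to0.\tag{3}$$

The force and the end points may depend on $D$, as long as the constants in (i)–(iii) do not. This includes weak and slow modulation. All estimates are uniform within this class. The letters $c,C$ denote positive constants, and $\asymp$ denotes equality up to such constants.

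We write $\rho(q,t|y,s)$ for the transition density and $\rho_f=\rho(q_f,t_f|q_a(t_{\rm in}),t_{\rm in})$. Let $\mathcal P$ be the distribution of paths conditioned on $q(t_f)=q_f$. Its one-time marginal is the PPD,

$$p_h(q,t|q_f,t_f)=\rho(q_f,t_f|q,t)\,\rho(q,t|q_a(t_{\rm in}),t_{\rm in})/\rho_f .\tag{4}$$

Fix any $a\in(0,\Delta q/3)$. We call $(y,s)$ an *interior point* if $q_a(s)+a\le y\le q_b(s)-a$ and $t_{\rm in}<s<t_f$. The noise-free trajectory to the detector is $\zeta(t)=\Phi_{t,t_f}(q_f)$. By Eq. (2), $0\le\zeta-q_b\le Ce^{-\lambda(t_f-t)}$.

### A. Paths of small action

The action of a path $\phi$ is [16]

$$S[\phi]=\int p^2dt,\qquad p=\tfrac12[\dot\phi-K(\phi,t)].$$

Paths with bounded action and bounded ends are uniformly Hölder continuous. They are also uniformly bounded, since moving a distance $d$ against a force $K\ge k_0$ costs at least $k_0d$. From a distance $d$, a noise-free trajectory can be joined in unit time at a cost of at most $Cd^2$. We call this *relinking*.

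Differentiating $\Phi_{t,u}(\phi(u))$ with respect to $u$ gives, for either sign of $t-t_0$,

$$\phi(t)-\Phi_{t,t_0}(\phi(t_0))=2\int_{t_0}^t p(u)\,\partial_y\Phi_{t,u}(\phi(u))\,du .\tag{5}$$

Consider a path of sufficiently small action $S$ that starts a fixed distance below $q_b$. By Eqs. (2), (5), and the Schwarz inequality, it stays within $C\sqrt S$ of the noise-free trajectory from the same point. This bound itself keeps the path in a region where Eq. (2) applies. The same holds backward in time for a path that ends a fixed distance above $q_a$.

There are two consequences. First, going from $q_a$ to an interior point, or from an interior point to $q\ge q_b$, costs at least a constant $\eta_0>0$. Second, a bounded path of finite action tends to $q_a$ or $q_b$ at each infinite end. For example, if it is a fixed distance below $q_b$ at arbitrarily late times, the forward estimate shows that it tends to $q_a$. Otherwise the backward estimate shows that it tends to $q_b$.

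### B. Optimal paths pinned at an interior point

Extremals of the action satisfy $\dot p=-K'p$, or equivalently $\ddot\phi=2V'$, where

$$V=\tfrac14K^2+\tfrac12\partial_t\Psi,\qquad \Psi(q,t)=\int_0^qK(y,t)\,dy .$$

Along an extremal,

$$p(t)=p(u)/\kappa(t,u),\qquad \kappa(t,u)=\exp\int_u^tK'(\phi)\,dt_1 .$$

We write $\kappa_b$ for the same function evaluated on $q_b$. For $\xi$ vanishing at the ends, the second variation is $\mathcal Q/4$, with

$$\mathcal Q[\xi]=\int(\dot\xi^2+2V''\xi^2)\,dt=\mathcal Q_0[\xi]-2\int pK''\xi^2dt,\qquad \mathcal Q_0[\xi]=\int(\dot\xi-K'\xi)^2dt.\tag{6}$$

The operator of the form $\mathcal Q$ is $\mathcal L=-\partial_t^2+2V''$.

In this subsection we also allow $q_f$ to be as small as $q_b(t_f)$, and we allow $t_{\rm in}=-\infty$ and $t_f=\infty$. At infinite ends a path must approach $q_a$ and $q_b$, respectively, and $\zeta=q_b$ if $t_f=\infty$.

Let $R$ be the infimum of the action between the end points. It is bounded by a constant. We call $S[\phi]-R$ the *excess* of a path. The infimum over paths through $(y,s)$ is $S(y,s)=S_-+S_+$, where the two terms refer to $t<s$ and $t>s$.

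**Lemma 1.** *For every $\delta>0$ there is $\eta>0$ such that the following holds at all interior points with $S(y,s)\le R+\eta$.*

*(a) Two paths through $(y,s)$ with excess at most $2\eta$ differ by at most $\delta$ at all times.*

*(b) There is a unique minimizing path $\phi=\phi_{y,s}$ through $(y,s)$. It has $p(s\pm0)\asymp1$, and $0<p(t)\le Cp(u)e^{-\lambda|t-u|/2}$ for $u$ between $s$ and $t$. Its distance from $q_a$ for $t<s$, and from $\zeta$ for $t>s$, is at most $Cp(t)$.*

*(c) $\mathcal Q[\xi]\ge c\int(\dot\xi^2+\xi^2)\,dt$ for all $\xi$ vanishing at $t_{\rm in}$, $s$, and $t_f$.*

*The constants $c$ and $C$ do not depend on $\delta$.*

We argue by compactness. Take any sequence of systems and of paths through interior points, with excess tending to zero. Shift time so that $s=0$. Along a subsequence, the forces, the states $q_{a,b}$, and the paths converge locally uniformly. The end times tend to limits $t_-<0<t_+$, possibly infinite.

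*Step 1: the limit is smooth.* The limiting path minimizes the action on each finite subinterval. Otherwise a better segment, with its ends slightly adjusted, could be inserted into the members of the sequence, and would lower their action by a fixed amount. The limit therefore solves $\ddot\phi=2V'$ on all of $(t_-,t_+)$, including $t=0$.

*Step 2: the tails.* Let $t_+=\infty$, and suppose the limit tends to $q_a$. We could then replace the part of each path before a large time $t_1$ by one that stays on $q_a$ and is relinked near $t_1$. This would save almost $\eta_0$, which is impossible. So the limit tends to $q_b$. Likewise, if $t_-=-\infty$, it cannot tend to $q_b$ in the past, since relinking to $\zeta$ at time $-t_1$ would save almost $\eta_0$.

Comparison with paths relinked to $q_a$ at $-t_1$ and to $\zeta$ at $t_1$ now shows that the action outside $[-t_1,t_1]$ is as small as we please, for large $t_1$ and late members of the sequence. By Sec. II A, the two tails are uniformly close to $q_a$ and $\zeta$.

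*Step 3: closeness.* Take two such sequences through the same points, and exchange their halves at $t=0$. The sum of the excesses is unchanged, so the spliced paths also have vanishing excess. By Step 1, the two limits have equal velocities at $t=0$, and hence coincide. Together with Step 2, this proves (a).

*Step 4: decay.* A minimizer $\phi$ exists by lower semicontinuity. At infinite ends, Step 2 ensures the correct boundary behavior. Outside a bounded interval, $K'(\phi)$ is within $\lambda/2$ of $K'(q_a)$ or $K'(\zeta)$. Equation (2) then gives the exponential decay of $p$ on both sides.

Since $\eta_0\le S_\pm\le C$, we have $|p(s\pm0)|\asymp1$. The momentum has a fixed sign on each side. It is positive because each half ends above the noise-free trajectory from its starting point. The distance bounds follow from Eq. (5).

*Step 5: stiffness.* On the side $t>s$, put $g=\dot\xi-K'\xi$. Then $\xi(t)=-\int_t^{t_f}g(u)\,du/\kappa(u,t)$. The kernel decays exponentially, so Young's inequality gives $\mathcal Q_0\ge c_0\|\xi\|_{H^1}^2$. The side $t<s$ is treated by integrating from $t_{\rm in}$.

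If (c) failed, there would be a sequence as above and functions $\xi_n$, supported on one side, with $\|\xi_n\|_{H^1}=1$ and $\mathcal Q[\xi_n]\le o(1)$. Let $\xi$ be a weak limit. Because $p$ decays uniformly, the last term of $\mathcal Q$ in Eq. (6) converges. Hence $2\int pK''\xi^2dt\ge c_0$, so $\xi\neq0$, and $\mathcal Q[\xi]\le0$.

By Step 1, however, $\mathcal Q\ge0$ on the whole interval $(t_-,t_+)$, without pinning. The function $\xi$, extended by zero to the other side, thus minimizes $\mathcal Q$ and solves $\mathcal L\xi=0$. A solution that vanishes on an interval is zero. This contradiction proves (c).

Finally, by (a), the difference of two minimizers solves a linear equation whose potential is within $C\delta$ of $2V''$. By (c) it vanishes for small $\delta$. This completes the proof.

## III. DISTRIBUTION OF PATHS BETWEEN TWO POINTS

Let $\mathcal M$ be the measure on paths from $(y_0,t_0)$ to $(y_1,t_1)$, normalized to have mass $\rho(y_1,t_1|y_0,t_0)$. We take $T_1=t_1-t_0\le T$.

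By the Girsanov and Itô formulas, its density relative to free diffusion is

$$\exp\Big[\frac{\Psi(y_1,t_1)-\Psi(y_0,t_0)}{2D}-\int\Big(\frac VD+\frac{K'}2\Big)dt\Big].$$

Put $q=\phi+\xi$, where $\phi$ is an extremal with the same ends. The Cameron–Martin formula and $\ddot\phi=2V'$ give the exact expression

$$\mathcal M(dq)=\frac{e^{-S[\phi]/D}}{(4\pi DT_1)^{1/2}}\exp\Big\{-\!\int\! dt\Big[\frac{V(\phi+\xi)-V(\phi)-V'(\phi)\xi}{D}+\frac{K'(\phi+\xi)}2\Big]\Big\}\mathcal W(d\xi).\tag{7}$$

Here $\mathcal W$ is the Brownian bridge from 0 to 0 with diffusion coefficient $D$.

We use the Gel'fand–Yaglom formula [17]: if $\mathcal L>0$, the $\mathcal W$-average of $\exp(-\int V''\xi^2dt/2D)$ is $(T_1/J)^{1/2}$. Here $J$ is the value at $t_1$ of the solution of $\mathcal L\xi=0$ with $\xi(t_0)=0$ and $\dot\xi(t_0)=1$.

Choose $\phi$ to be a minimizer in Eq. (7), and replace $V''$ by a constant upper bound. For the whole observation interval this gives

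$$\rho_f\ge\exp(-R/D-CT).\tag{8}$$

### A. Large deviations over long times

We need an estimate that remains valid as $T$ grows. Fix $\delta$ and $r_0$. Divide the time interval into $N$ equal steps of small length $h$, with $h$ of order one as $D\to0$. Let $z_k$ be the positions at the nodes. Let $\bar q$ join them by minimizers, which are unique for small $h$ because $V''$ is bounded.

Apply Eq. (7) on each step, with $\xi=q-\bar q$. Its exponent in braces is at most $Ch+C\int\xi^2dt/D$. For small $h$, the $\mathcal W$-average of $\exp(2C\int\xi^2dt/D)$ is at most 2. Also,

$$\mathcal W(\sup|\xi|>\delta)\le2e^{-\delta^2/Dh}.$$

By the Schwarz inequality, if $h\le\delta^2/2r_0$, requiring $\sup|\xi|>\delta$ on a given step costs a factor $Ce^{-r_0/D}$.

By Gronwall's inequality, the action of a step is at least $c\,[z_{k+1}-\Phi(z_k)]^2/h$, where $\Phi$ is the noise-free map over that step. Integrating over the nodes in reverse order gives, for $0<\gamma\le1$,

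$$\int e^{-\gamma S[\bar q]/D}(4\pi Dh)^{-N/2}\prod_{k=1}^{N-1}dz_k\le(Dh)^{-1/2}(C/\sqrt\gamma)^N .$$

Let $\mathcal E_r$ be the set of paths that are farther than $\delta$, in the supremum norm, from every path with the same ends and action at most $r$. On $\mathcal E_r$, either $S[\bar q]>r$ or $\sup|\xi|>\delta$ on some step. Therefore

$$\mathcal M(\mathcal E_r)\le (Dh)^{-1/2}C_\gamma^N\big[e^{-(1-\gamma)r/D}+Ne^{-r_0/D}\big].$$

Since $ND\to0$ and $\gamma$ is arbitrary,

$$\mathcal M(\mathcal E_r)\le\exp\{-[r-o(1)]/D\},\qquad r\le r_0 .\tag{9}$$

For $r$ below the minimal action, this bounds the total mass. A very short interval is treated as a single step. Such intervals occur below only with ends a fixed distance apart, and then $S\ge c/T_1$ absorbs the factor $T_1^{-1/2}$.

### B. A Gaussian tube

Suppose now that $\phi$ is an extremal for which $\mathcal Q\ge c\|\xi\|_{H^1}^2$. Let $\Gamma$ be the Gaussian measure with mean $\phi$ and covariance $2D\mathcal L^{-1}$, with Dirichlet conditions. Equation (7) becomes $\mathcal M=w\,e^{-X}\Gamma$, where

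$$w=[4\pi DJ\kappa(t_1,t_0)]^{-1/2}e^{-S[\phi]/D},\qquad X=\int g(\xi(t),t)\,dt.\tag{10}$$

The function $g$ is the third-order Taylor remainder of $V/D$ plus $[K'(\phi+\xi)-K'(\phi)]/2$.

The covariance of $\Gamma$ is dominated by $(2D/c)(1-\partial_t^2)^{-1}$, that of an Ornstein–Uhlenbeck process. Hence $\langle\xi^2(t)\rangle_\Gamma\le CD$. Anderson's inequality, followed by Chebyshev's inequality on unit intervals, gives

$$\Gamma(\sup|\xi|>\delta)\le C\varepsilon^2/\delta^2 .\tag{11}$$

Multiply $g$ by a smooth even cutoff that equals 1 for $|\xi|\le\delta$ and 0 for $|\xi|\ge2\delta$. Call the results $\tilde g$ and $\tilde X$. Taylor's formula gives

$$|\partial_\xi^2\tilde g|\le C\Big(\frac\delta D+\frac1\delta\Big),\qquad |\partial_\xi\tilde g|\le C\Big(\frac{\xi^2}D+1\Big),\qquad |\tilde g(\xi)+\tilde g(-\xi)|\le C\Big(\frac{\xi^4}D+\xi^2\Big).$$

Fix $\delta$ small. The probability measure $\tilde\Gamma=Z^{-1}e^{-\tilde X}\Gamma$ is then log-concave. The Hessian of its negative logarithm is at least $\alpha=c/4D$ in $L^2(dt)$.

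For such a measure the Bakry–Émery inequality [18] states that

$$\mathrm{KL}(\nu\|\tilde\Gamma)\le(2\alpha)^{-1}\big\langle\|\nabla\ln(d\nu/d\tilde\Gamma)\|^2\big\rangle_\nu$$

for any probability measure $\nu$, where KL is the relative entropy. We apply it with $\nu=\Gamma$ to finitely many eigenmodes of $\mathcal L$. Since $\tilde g$ and $\partial_\xi\tilde g$ are bounded and continuous, we can pass to the limit. The result is

$$0\le\mathrm{KL}(\Gamma\|\tilde\Gamma)=\ln Z+\langle\tilde X\rangle_\Gamma\le CD\int\langle(\partial_\xi\tilde g)^2\rangle_\Gamma\,dt\le C\varepsilon^2 .$$

Only the even part of $\tilde g$ contributes to $\langle\tilde X\rangle_\Gamma$, which is therefore $O(\varepsilon^2)$. Thus $Z=1+O(\varepsilon^2)$. Pinsker's inequality gives $\|\tilde\Gamma-\Gamma\|\le C\varepsilon$, where the norm is total variation. Inside the tube $\sup|\xi|\le\delta$ we have $\mathcal M=wZ\tilde\Gamma$. With Eq. (11), this yields

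$$\|\mathcal M\,\mathbf 1_{\rm tube}-w\Gamma\|\le C\varepsilon w .\tag{12}$$

## IV. PREHISTORY DISTRIBUTION FOR ARBITRARY MODULATION

### A. Superposition of pinned tubes

Fix $\delta$ as in Sec. III B, and take $\eta<1$ from Lemma 1 applied with $\delta/2$. Let $\mathcal I$ be the set of interior points with $S(y,s)\le R+\eta$.

From now on $\mathcal M=\rho_f\mathcal P$ refers to the whole observation interval. Let $\mathcal M_{y,s}$ be the product of the path measures before and after $(y,s)$. Its mass is $\rho_f\,p_h(y,s|q_f,t_f)$.

For $(y,s)\in\mathcal I$, let $\Gamma_{y,s}$ be the product of the Gaussian measures for the two halves of $\phi_{y,s}$. The product of their weights (10) is

$$w(y,s)=\frac{e^{-S(y,s)/D}}{2\pi D\sqrt{v_-v_+}\,\kappa(t_f,s)},\qquad v_-=2J_-\kappa(s,t_{\rm in}),\quad v_+=\frac{2J_+}{\kappa(t_f,s)} .\tag{13}$$

By Lemma 1(a), a half-path with action at most $S_\pm+\eta$ lies within $\delta/2$ of $\phi_{y,s}$. Equation (9) then bounds the mass outside the tube by $\exp\{-[S_\pm+\eta-o(1)]/D\}$. This is exponentially smaller than the weight of that half, which is at least $\exp(-S_\pm/D-CT)$. Hence Eq. (12) gives

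$$\|\mathcal M_{y,s}-w\Gamma_{y,s}\|\le C\varepsilon w,\qquad (y,s)\in\mathcal I .\tag{14}$$

At interior points outside $\mathcal I$, Eqs. (8) and (9) bound the mass of $\mathcal M_{y,s}$ by $\rho_fe^{-\eta/2D}$.

It remains to remove the pinning. Let $\chi(y,s)\in[0,1]$ be a fixed smooth function of $(y-q_a)/(q_b-q_a)$. We take it equal to 1 on the middle fifth of $(q_a,q_b)$ and to 0 outside the middle third. Define the transit time

$$\ell[q]=\int\chi(q(t),t)\,dt.$$

The Markov property gives the exact identity

$$\ell[q]\,\mathcal M(dq)=\iint dy\,ds\;\chi(y,s)\,\mathcal M_{y,s}(dq).\tag{15}$$

Paths with action at most $R+1$ have a common modulus of continuity. These paths, and all paths close enough to them, therefore have $\ell\ge\ell_0>0$. By Eqs. (8) and (9), the $\mathcal P$-probability of $\ell<\ell_0$ is exponentially small.

Divide Eq. (15) by $\max(\ell[q],\ell_0)$ and insert Eq. (14). By Lemma 1(b), for paths in a narrow tube around $\phi_{y,s}$, only a bounded range of $t-s$ contributes to $\ell$. Thus $\ell[\phi_{y,s}]\asymp1$, and within the tube the $\Gamma_{y,s}$-average of $|\ell[q]-\ell[\phi_{y,s}]|$ is at most $C\sqrt D$. With Eq. (11), we may replace the denominator by $\ell[\phi_{y,s}]$ with relative error $O(\varepsilon)$. The points outside $\mathcal I$ contribute at most $CT\rho_fe^{-\eta/2D}$. We have proved the following.

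**Theorem 1.** *Under assumptions (i)–(iii), define*

$$\mathcal Z=\iint_{\mathcal I}dy\,ds\;\frac{\chi(y,s)\,w(y,s)}{\ell[\phi_{y,s}]} .$$

*Then $\rho_f=\mathcal Z[1+O(\varepsilon)]$, and*

$$\boxed{\ \Big\|\mathcal P-\frac1{\mathcal Z}\iint_{\mathcal I}dy\,ds\;\frac{\chi(y,s)\,w(y,s)}{\ell[\phi_{y,s}]}\,\Gamma_{y,s}\Big\|\le C\,(DT)^{1/2}.\ }\tag{16}$$

*Moreover, $p_h(y,s|q_f,t_f)=\mathcal Z^{-1}w(y,s)[1+O(\varepsilon)]$ on $\mathcal I$, and $p_h\le e^{-\eta/2D}$ at all other interior points.*

Equation (16) controls every bounded functional of the trajectory, including joint distributions at several times. Its marginal at time $t$ expresses the PPD as a mixture of normal densities with means $\phi_{y,s}(t)$ and variances $2D\mathcal L^{-1}(t,t)$. This one expression covers the regions near the attractor, inside the basin, near the boundary, and behind it.

### B. The prefactor

If $\mathcal Q$ is replaced by $\mathcal Q_0$, the equation for $J$ can be solved explicitly. It gives

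$$v_-^0=2\int_{t_{\rm in}}^s\kappa^2(s,u)\,du,\qquad v_+^0=2\int_s^{t_f}\kappa^{-2}(u,s)\,du.$$

Both are $\asymp1$. Let $\mathcal G_\gamma$ be the Dirichlet Green function of $(1-\gamma)\mathcal Q_0+\gamma\mathcal Q$ on the relevant side. A change of the potential in the operator changes $\ln J$ by its integral against $\mathcal G_\gamma(t,t)$. Therefore

$$\ln(v_\pm/v_\pm^0)=-2\int_0^1d\gamma\int dt\;pK''\,\mathcal G_\gamma(t,t).\tag{17}$$

Both forms are bounded below by $c\|\xi\|_{H^1}^2$, so $\mathcal G_\gamma(t,t)\le C$. Since $p$ decays exponentially, $v_\pm\asymp1$. Lemma 1(b) also gives $\kappa(t_f,s)\asymp\kappa_b(t_f,s)$. Hence

$$w(y,s)\asymp D^{-1}\kappa_b^{-1}(t_f,s)\,e^{-S(y,s)/D}.\tag{18}$$

By Eqs. (8) and (18), points with $S(y,s)-R>\varepsilon$ have total relative weight at most $CTD^{-1}e^{CT-\varepsilon/D}$. This tends to zero, because $\varepsilon/D=(T/D)^{1/2}$ greatly exceeds both $T$ and $\ln(1/D)$. Only points with vanishing excess matter.

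## V. THE PPD INSIDE THE ATTRACTION BASIN

### A. General expression

Denote by $R_\infty$, $B(y,s)$, and $\psi=\psi_{y,s}$ the quantities $R$, $S(y,s)$, and $\phi_{y,s}$ for the problem with $t_{\rm in}=-\infty$ and $t_f=\infty$. They do not depend on the detector. Let $p_\psi$ be the momentum on $\psi$.

We assume here that $R-R_\infty\to0$. This means that the observation interval contains a nearly optimal moment for escape. Consider an interior point with $S(y,s)-R\to0$.

Continue $\phi_{y,s}$ along $q_a$ before $t_{\rm in}$, and along $q_b$ once it reaches $q_b$ after time $s$. This shows that $R_\infty\le B\le S$, and it gives a path with vanishing excess in the infinite problem. By Step 1 its limit is a smooth extremal. Such an extremal cannot coincide with $q_a$ or $q_b$ on a half-line. It follows that $s-t_{\rm in}\to\infty$ and $t_f-s\to\infty$. By Lemma 1(a), $\phi-\psi\to0$ at fixed $t-s$, and hence $p(s\pm0)-p_\psi(s\pm0)\to0$.

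The same conclusions hold uniformly for all final positions between $q_b(t_f)$ and $q_f$. Indeed, lowering the final position cannot increase $S(y,s)$: the path crosses the new trajectory $\zeta$ and can follow it at no cost.

To compare $\kappa(t_f,s)$ on $\phi$ and $\psi$, write

$$K'(\phi)-K'(\psi)=[K'(\phi)-K'(\zeta)]-[K'(\psi)-K'(q_b)]+[K'(\zeta)-K'(q_b)].$$

The first two brackets are bounded by $Ce^{-\lambda(t-s)/2}$, and their difference tends to zero at fixed $t-s$. Dominated convergence gives

$$p(t_f)=p_\psi(t_f)\,Y'(q_f)[1+o(1)],\qquad Y'(q_f)=\exp\Big\{-\int_{-\infty}^{t_f}[K'(\zeta)-K'(q_b)]\,dt\Big\}.\tag{19}$$

Define $Y(q_f)$ as the integral of $Y'$ from $q_b(t_f)$ to $q_f$. In the harmonic region $Y\approx q_f-q_b(t_f)$. We set

$$x(y,s)=p_\psi(t_f)\,Y(q_f)/D .\tag{20}$$

Since $\partial S_+/\partial q_f=p(t_f)$, integrating Eq. (19) shows that $S_+$ exceeds its value at $q_f=q_b(t_f)$ by $Dx[1+o(1)]$. The latter value differs from the action of the right half of $\psi$ by $O(p_\psi^2(t_f))=o(Dx)$. This follows by relinking $\psi$ to $q_b$ at $t_f-1$ and using Lemma 1(b). Relinking at the initial end in the same way gives

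$$S(y,s)=B(y,s)+Dx[1+o(1)]+r,\qquad 0\le r\le Ce^{-\lambda(s-t_{\rm in})}.$$

Next, $\kappa^{-1}(t_f,s)=p(t_f)/p(s+0)$ is given by Eq. (19). In Eq. (17), the Green functions for $\phi$ and $\psi$ have the same pointwise limits, since the operators are uniformly positive and their coefficients have the same local limits. By dominated convergence, $v_\pm$ may be evaluated on the two half-infinite parts of $\psi$. Substitution into Eq. (13) gives the following result.

**Theorem 2.** *Let $R-R_\infty\to0$. At interior points with $S(y,s)-R\to0$ and $s-t_{\rm in}\ge(2/\lambda)\ln(1/D)$,*

$$w(y,s)=\frac{Y'}{Y}\,\mathcal A\;x\,e^{-x[1+o(1)]}\,e^{-B/D}\,[1+o(1)],\qquad \mathcal A(y,s)=\frac1{2\pi\,p_\psi(s+0)\sqrt{v_-v_+}} .\tag{21}$$

*For earlier $s$ with $S(y,s)-R\to0$, the right-hand side is an upper bound.*

### B. Periodic modulation

Let the period $\tau_F$ lie between two positive constants, and let $T\gg\ln(1/D)$. The amplitude may depend on $D$ in any way. A nearly optimal infinite path can be shifted by whole periods to the middle of the interval and relinked at both ends. Hence $R-R_\infty\to0$.

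Shifting $s$ back by one period leaves $B$, $\mathcal A$, $\chi$, and $\ell[\psi]$ unchanged. It divides $x$ by $M_b[1+o(1)]$, where $M_b=\kappa_b(t+\tau_F,t)>1$ is the Floquet multiplier. The sum over periods in $\mathcal Z$ therefore converges at least geometrically on both sides of $x\sim1$. This allows us to drop the $o(1)$ term in the exponent and the dependence on $t_{\rm in}$. We obtain

$$p_h(q,t|q_f,t_f)=\frac{\big[\mathcal A\,xe^{-x}e^{-B/D}\big]_{(q,t)}}{\iint dy\,ds\,(\chi/\ell[\psi])\,\mathcal A\,xe^{-x}e^{-B/D}}\,[1+o(1)].\tag{22}$$

The integral is over $s<t_f$ and $B\le R_\infty+\eta$. Equation (22) holds at interior points where $B-R_\infty\to0$, $x$ is bounded, and $t-t_{\rm in}\ge(2/\lambda)\ln(1/D)$. The detection phase is arbitrary.

Suppose, in particular, that the force is fixed and has one MPEP $q^{(n)}_{\rm opt}$ per period, with $\partial_q^2B>0$ on it. Expanding $B$ gives Gaussian peaks of variance $D/\partial_q^2B$. On the $n$th path $x$ equals $x_n=p^{(n)}_{\rm opt}(t_f)Y/D$. By periodicity, the $n$th tube contributes a fixed multiple of $x_ne^{-x_n}$ to $\mathcal Z$. Its probability is therefore

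$$x_ne^{-x_n}\Big/\sum_kx_ke^{-x_k}.$$

These are the Gaussian peaks and weights of Ref. [3], with $q_f-q_b(t_f)$ replaced by $Y$ for a distant detector. Equation (22) also applies if several MPEPs compete, if a minimum of $B$ is degenerate, or if $B$ varies by only $O(D)$.

## VI. QUASIPERIODIC MODULATION

Set $t_f=0$. Let $K$ and $q_{a,b}$ depend on time through $m\ge2$ phases $\vartheta=\vartheta_f+\omega t$. We take them to be fixed smooth functions on the torus $\mathbb R^m/2\pi\mathbb Z^m$. We assume that $\omega$ is badly approximable:

$$|n-\omega t|\ge c\,|n|^{-1/(m-1)}\quad\text{for all }n\in\mathbb Z^m\setminus\{0\},\ t\in\mathbb R .\tag{23}$$

For $m=2$, any quadratic irrational frequency ratio has this property.

Let $b(\vartheta)$ be the value of $B$ at the midpoint $(q_a+q_b)/2$ when the phases equal $\vartheta$. We assume that it has a single nondegenerate global minimum,

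$$b(\vartheta_*+v)=R_\infty+\tfrac12v\cdot Hv+o(|v|^2),\qquad H>0,\tag{24}$$

and that $b-R_\infty$ is bounded away from zero outside each neighborhood of $\vartheta_*$. Section VII verifies this for a model. Let $\psi_*(t)$ be the MPEP that is at the midpoint at $t=0$ when the phases are $\vartheta_*+\omega t$.

Let $\bar\mu>0$ be the average of $K'(q_b)$ over the torus. By unique ergodicity, $\ln\kappa_b(0,s)=\bar\mu|s|+o(|s|)$ as $s\to-\infty$, uniformly in $\vartheta_f$.

For each $n\in\mathbb Z^m$, define $\tau_n$ and $u_n$ by

$$\vartheta_f-\vartheta_*-2\pi n=\omega\tau_n+u_n,\qquad u_n\cdot H\omega=0 .$$

At time $-\tau_n$ the phases miss their optimal values by $u_n$. We assign to this opportunity for escape the cost

$$E_n=\frac{u_n\cdot Hu_n}{2D}+\bar\mu\tau_n .\tag{25}$$

Let $E_*$ be the smallest cost among those with $\tau_n>0$, and let $\tau_*$ be the corresponding time. The relevant time scale is

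$$t_D=D^{-(m-1)/(m+1)}.$$

We take $t_D\ll T\ll1/D$.

### A. The lattice of escape times

The points $z_n=(\tau_n/t_D,\ u_n/\sqrt{Dt_D})$ form a shifted lattice. Its cell volume is independent of $D$. In these variables $E_n/t_D=e(z_n)$, with $e(\tau,u)=\bar\mu\tau+u\cdot Hu/2$. The scaling is that of the Dani correspondence [19].

For a nonzero lattice vector with unscaled components $(\tau,u)$ and $|u|\le1$, Eq. (23) gives $|u|\ge c(1+|\tau|)^{-1/(m-1)}$. Since $\sqrt{Dt_D}=t_D^{-1/(m-1)}$, its two scaled components cannot both be small. The shortest lattice vector is thus bounded below. By Minkowski's theorem on successive minima, the covering radius is bounded above. Hence $E_*\le Ct_D$ for every $\vartheta_f$.

For uniformly distributed $\vartheta_f$, the mean number of lattice points in a set is proportional to its volume. Restrict attention to a fixed bounded region of scaled variables, and let $\gamma$ be small. The probability of finding a point with $|\tau|\le\gamma$ is at most $C\gamma$.

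The probability of finding two points whose values of $e$ differ by at most $\gamma$ is at most $C\sqrt\gamma$. To see this, note that there are boundedly many possible difference vectors $d=(d_\tau,d_u)$. For each of them,

$$e(z+d)-e(z)=u\cdot Hd_u+\tfrac12d_u\cdot Hd_u+\bar\mu d_\tau .$$

If $|d_u|\ge\sqrt\gamma$, a near tie confines $z$ to a slab of width $C\sqrt\gamma$. If $|d_u|<\sqrt\gamma$, then $|d_\tau|\ge c$ and a near tie is impossible. We exclude both exceptional sets of phases.

### B. Selection of a single tube

By Lemma 1(b), a path $\phi_{y,s}$ with $(y,s)\in\mathcal I$ crosses the midpoint at a time $s_1$ with $|s_1-s|\le C$. Hence $S(y,s)\ge b(\vartheta_f+\omega s_1)$. Equation (18) and $\ln(1/D)\ll t_D$ give

$$\ln w\le-\frac{R_\infty}D-E(s_1)+o(t_D+|s_1|),\qquad E(s_1)=\frac{b(\vartheta_f+\omega s_1)-R_\infty}D+\bar\mu|s_1| .\tag{26}$$

For a lower bound, take the infinite optimal path that is at the midpoint at time $-\tau_*$. Relink it at $t_{\rm in}$ and at $-\tau_*/2$. This costs $o(D)$, since $\gamma t_D\le\tau_*\le Ct_D\ll T$. In particular, $R-R_\infty\to0$. On a square of side $D$ around the pinning point, $S(y,s)$ changes by $O(D)$. Equations (18) and (24) then yield

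$$\ln\mathcal Z\ge-R_\infty/D-E_*-o(t_D).\tag{27}$$

The area of $\mathcal I$ is $e^{o(t_D)}$. By Eqs. (26) and (27), points with $E(s_1)>2E_*+t_D$ are negligible.

For the remaining points, Eq. (24) forces the phases at time $s_1$ to lie within $C\sqrt{Dt_D}$ of $\vartheta_*$. Thus $s_1=-\tau_n+o(1)$ for some $n$ with $z_n$ in a bounded region, and $E(s_1)\ge E_n-o(t_D)$. The exclusions of Sec. VI A ensure that $\tau_n>0$, and that $E_n\ge E_*+\gamma t_D$ unless $\tau_n=\tau_*$. So only $\tau_n=\tau_*$ contributes, and Eq. (27) is an equality to the stated accuracy.

The contributing paths have action tending to $R_\infty$. They cross the midpoint at time $-\tau_*+o(1)$ with phases $\vartheta_*+o(1)$. By Steps 1–3 of Lemma 1 they converge to $\psi_*$, with tails close to $q_a$ and $\zeta$. Equation (11) transfers this to the random paths. Letting $\gamma\to0$ slowly, we obtain the following.

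**Theorem 3.** *Assume Eqs. (23) and (24), and let $t_D\ll T\ll1/D$. For all $\vartheta_f$ outside a set of measure $o(1)$,*

$$\ln\rho_f=-R_\infty/D-E_*+o(t_D),$$

*and, in $\mathcal P$-probability,*

$$\sup_t\big|q(t)-\psi_*(t+\tau_*)-\zeta(t)+q_b(t)\big|\to0 .$$

*For every phase, $\bar\mu\tau_*\le E_*\le Ct_D$. The fraction of phases with $\tau_*\le\gamma t_D$ is at most $C\gamma$.*

The PPD therefore has a single ridge inside the basin. In the periodic case several ridges coexist, and the wait at the boundary is of order $\ln(1/D)$. Here the wait is of order $D^{-(m-1)/(m+1)}$. The price of this wait is that, at a typical instant, $\rho_f$ is smaller than $e^{-R_\infty/D}$ by a stretched exponential factor.

## VII. RESULTS FOR A MODEL SYSTEM

We take the cubic potential of Ref. [3] with a general smooth drive,

$$K=q^2-\tfrac14+F(t),$$

cut off far from the well and the detector. Suppose there are two separated bounded noise-free trajectories. The variable $z=(q-q_a)/(q_b-q_a)$ then obeys $\dot z=(q_b-q_a)z(z-1)$, which implies Eq. (2). Theorem 1 thus applies at every amplitude for which these two states exist.

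For $F=0$, the optimal path through $(q,t)$ is

$$\psi(u)=\tfrac12\tanh\frac{u-t_0}2,\qquad t_0=t-\ln\frac{1+2q}{1-2q}.$$

It has $p_\psi=\dot\psi=\frac14-\psi^2$ and $B=1/6$. Also, $Y=(2q_f-1)/(2q_f+1)$. Since $\mathcal L\dot\psi=0$, reduction of order gives $v_\pm=1$. Hence $\mathcal A=[2\pi(\frac14-q^2)]^{-1}$.

Now let the amplitude $A$ of $F$ be small. Steps 1 and 2 give $R_\infty\to1/6$ as $A\to0$, so Lemma 1 applies at every interior point. By part (c) and the implicit function theorem, the pinned path depends smoothly on the drive. To first order we recover the logarithmic-susceptibility expression [4],

$$B=\frac16-\int\frac{F(t_0+u)\,du}{4\cosh^2(u/2)}+O(A^2).\tag{28}$$

Take $F=A\cos\omega_Ft$ with fixed $\omega_F$ and $A=o(D^{1/2})$. In the normalization of Eq. (22), change variables from $(y,s)$ to $(y,t_0)$. The integral over $y$ cancels $\ell$. For bounded $x$ and $t_f-t=O(\ln(1/D))$, we find

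$$p_h=\frac{\nu(t_0)}{\frac14-q^2}[1+o(1)],\qquad \nu(t_0)\propto x\exp\Big[-x+\frac AD\,\frac{\pi\omega_F}{\sinh\pi\omega_F}\cos\omega_Ft_0\Big],\qquad x=\frac YD\,e^{t_0-t_f},\tag{29}$$

with $\int\nu\,dt_0=1$. At $A=0$ this is the distribution of Ref. [2]. For $A\gg D$ it splits into the peaks of Ref. [3]. For $A\sim D$ it describes the ridges as they form.

Slow modulation is covered as well. Keep $A=o(D^{1/2})$, and let $\omega_F\to0$ with the distortion parameter $\theta=A\omega_F^2/D$ fixed. Choose $t_f=\ln(1/D)+O(1)$, so that the activating fluctuation occurs near the minimum of the barrier. Measured relative to this minimum, the weights (21) are bounded by $Cxe^{-x/2}$. Dominated convergence then gives

$$\nu(t_0)\propto x\exp(-x-\theta t_0^2/2).\tag{30}$$

This connects the regimes $\theta\ll1$ and $\theta\gg1$, which were treated separately in Ref. [3].

Finally, let $F=A\sum_{j=1}^ma_j\cos\vartheta_j$ with $a_j>0$. The function $b$ is smooth in $(\vartheta,A)$. By Eq. (28), as $A\to0$,

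$$\frac{b(\vartheta)-1/6}A\to-\sum_ja_j\frac{\pi\omega_j}{\sinh\pi\omega_j}\cos\vartheta_j ,$$

together with its first two derivatives. The limit has a single nondegenerate global minimum. Condition (24) therefore holds for every sufficiently small fixed $A>0$. For two frequencies in the golden ratio, Theorem 3 gives a waiting time of order $D^{-1/3}$.

## VIII. CONCLUSIONS

We have shown that the distribution of escape trajectories in a modulated one-variable system is the mixture of pinned Gaussian tubes (16). The error bound is uniform over the modulation and requires no information about the MPEP. When the observation interval contains a nearly optimal moment for escape, the PPD inside the basin is determined by the barrier function $B$ and the factor $xe^{-x}$. This establishes the previously known stationary and strongly synchronized forms of the PPD and gives the crossover between them. For quasiperiodic modulation, a lattice minimization selects one ridge, and the time spent at the boundary grows as a power of $1/D$.

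The proofs require an observation time $T\ll1/D$. This accommodates both the logarithmic and the power-law waiting times. For periodic modulation the result is independent of the starting time throughout $\ln(1/D)\ll T\ll1/D$. We have not proved that this independence persists up to the exponentially long lifetime of the metastable state. Systems with several variables, or with correlated noise, also remain to be analyzed.
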